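\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact quasi-condensate and momentum peaks of a Tonks-Girardeau gas
in a bichromatic potential, on the extended side of the mobility edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading long-distance behavior of the ground state density
matrix of hard-core bosons in a continuous bichromatic lattice of arbitrary
depth, including its amplitude. We assume only that the Fermi level carries a
non-resonant Bloch wave, so that occupied states below a mobility edge may be
localized. The density matrix behaves as
$C_0\sqrt{v_F}\,a(x)a(y)|x-y|^{-1/2}$, where $C_0$ is universal, $v_F$ is the
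Fermi velocity, and $a(x)^2$ is an explicit Fredholm determinant of single
particle data. This fixes the weight of every Bragg peak of the momentum
distribution and the largest occupations of the natural orbitals. For
commensurate periods we evaluate the determinant in closed form: $a(x)$ is an
explicit multiple of the Wronskian of the band-edge states below the Fermi
level. The relative weights of the peaks therefore do not change while a band
is being filled, and in the lowest band they are those of an ideal condensate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Optical lattices give independent control over the interactions in a quantum
gas and over the potential in which it moves~\cite{Bloch}. They have been used
to reach the hard-core, or Tonks-Girardeau (TG), regime of one-dimensional
bosons~\cite{Paredes}. With two incommensurate periods they produce
localization~\cite{Roati} and, away from the tight-binding limit, a single
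particle mobility edge (ME)~\cite{Luschen}.

Settino, Lo Gullo, Sindona, Goold and Plastina~\cite{Settino} asked how this ME
shows up in the many-body ground state. For lattices of one hundred sites they
computed the reduced single particle density matrix (RSPDM) and the momentum
distribution (MD). They found that sharp edges for fermions, and peaks and a
highly occupied natural orbital for bosons, survive as long as extended states
are occupied, and they proposed the area under the peaks as an indicator of the
ME. Their results are numerical, as are related ones for the Aubry-Andr\'e
chain~\cite{Cai}, for finite repulsion~\cite{Yao}, and even for the RSPDM in a
continuous periodic potential~\cite{LinWu}.

Analytical results cover other situations. The $|x-y|^{-1/2}$ decay of the RSPDM
and its amplitude are known for the homogeneous
gas~\cite{Lenard64,Widom73,VT,CK} and for the uniform tight-binding
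chain~\cite{GS}. They have been extended to the harmonic trap~\cite{FFGW} and,
by conformal field theory, to any potential that varies slowly on the scale of
the interparticle distance~\cite{BD}. A bichromatic lattice varies on just that
scale, and it backscatters. In the opposite regime, Seiringer and
Warzel~\cite{SW} proved exponential decay under a dynamical localization
hypothesis on the occupied states.

In this work we obtain the exact amplitude on the extended side of the ME, with
no tight-binding, weak-potential or local density approximation. The main results
are Eqs.~\eqref{eq:main}, \eqref{eq:fred} and \eqref{eq:wronsk}. The only
many-body input, apart from Lenard's determinant formula, is the known asymptotics
of the homogeneous gas. Both are recalled in Sec.~\ref{sec:tg}. In
Sec.~\ref{sec:single} we state our assumption and derive the single particle
properties that we need. Section~\ref{sec:fermions} treats non-interacting
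fermions, for comparison, and Sec.~\ref{sec:bosons} contains the results for the
TG gas and their proofs.

\section{The Tonks-Girardeau gas}
\label{sec:tg}

We set $\hbar=1$ and the atomic mass equal to $1/2$, so that the single particle
Hamiltonian is $H=-\partial_x^2+V(x)$. We work in the thermodynamic limit at fixed
Fermi energy $E_F$. The RSPDM of free fermions, $\rho_F(x,y)$, is then the kernel
of the projector $F$ on the energies below $E_F$.

The TG ground state is the modulus of the fermionic one~\cite{Girardeau}. Let
$r=y-x>0$, and let $B$ be the restriction of $1-2F$ to $L^2([x,y])$. The bosonic
RSPDM is $\rho_B=\rho[F]$, where~\cite{Lenard66,Pezer}
\begin{equation}
\label{eq:lenard}
\rho[F](x,y)=\det B\,\big[B^{-1}F(\cdot,x)\big](y)
=F(y,x)\det B+2\langle F(\cdot,y),\adj B\,F(\cdot,x)\rangle .
\end{equation}
Here $\adj B=B^{-1}\det B$, extended by continuity. For $V=0$ and $E_F=1$ one has
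\begin{equation}
\label{eq:free}
\rho_B=C_0\sqrt{2/r}\,[1+o(1)],\qquad
C_0=\frac{G_{\rm B}(3/2)^4}{2\pi}\simeq0.208 ,
\end{equation}
as $r\to\infty$, with $G_{\rm B}$ the Barnes function~\cite{Widom73,VT}. The
uniform Toeplitz asymptotics of Ref.~\cite{CK} prove Eq.~\eqref{eq:free} with the
thermodynamic limit taken first.

\section{Single particle problem}
\label{sec:single}

We consider
\begin{equation}
\label{eq:pot}
V(x)=V_1\sin^2(k_1x)+V_2\sin^2(k_2x),
\end{equation}
where $k_1/k_2$ is either the golden ratio, as in Ref.~\cite{Settino}, or
rational. The reciprocal vectors are $Q=2j_1k_1+2j_2k_2$ with integer $j_1,j_2$,
and $\langle\cdot\rangle$ denotes a spatial average. The proofs apply without
change to any real-analytic potential that is periodic, or quasi-periodic with
Diophantine frequencies.

\subsection{Extended states at the Fermi level}

We assume throughout that $H\psi_F=E_F\psi_F$ has a solution
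\begin{equation}
\label{eq:bloch}
\psi_F(x)=e^{ik_Fx}\sum_Qu_Qe^{iQx},\qquad \sum_Q|u_Q|^2=1,\qquad
v_F=2\Im(\bar\psi_F\psi_F')>0,
\end{equation}
where $u_Q$ decays faster than any power of $|j_1|+|j_2|$, and that
$|2k_F+Q|\ge c(1+|j_1|+|j_2|)^{-s}$ for some $c,s>0$.

In the commensurate case this says that $E_F$ lies inside a band, with $2k_F$ not
a reciprocal vector. In the incommensurate case, Eliasson~\cite{Eliasson} proved
that such a solution exists whenever the rotation number $k_F$ obeys the last
inequality and $E_F$ exceeds a threshold depending on $V$. No threshold is needed
for a weak potential. The theorem of Avila and Krikorian, in its continuous-time
form (Theorem A and Remarks 1.4 and 1.5 of Ref.~\cite{AK}), gives the assumption
at any depth for almost every energy at which the Lyapunov exponent vanishes.
We assume nothing about lower energies, where localized states are known to occur
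in deep lattices~\cite{FSW}.

\subsection{The Weyl function}

We place the zero of energy at or below the bottom of the spectrum, so that
$H\ge0$. In the derivations we also choose the unit of length so that $E_F=1$.
Constants $c,C>0$ may depend on $V$ and $E_F$, but not on positions.

For non-real $k$, let $\psi(x,k)$ solve $H\psi=k^2\psi$ and decay at $+\infty$ if
$\Im k>0$, at $-\infty$ if $\Im k<0$. Set $\psi(x,1)=\psi_F(x)$ and
$\psi(x,-1)=\bar\psi_F(x)$. The Weyl function is
\begin{equation}
m(x,k)=\psi'(x,k)/\psi(x,k).
\end{equation}
It obeys $\overline{m(x,k)}=m(x,-\bar k)$, and it equals $ik$ for $V=0$. For
$z=k^2$ with $\Im k>0$ we write $m_\pm=m(x,\pm k)$. The kernel of $(H-z)^{-1}$ is
\begin{equation}
\label{eq:green}
G_z(x,y)=\frac{\psi(y,k)/\psi(x,k)}{m(x,-k)-m(x,k)},\qquad x\le y .
\end{equation}
We need two properties of $m$ on the circle $|k|=1$.

\emph{(i) The function $m$ is smooth on the whole circle, with every
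$k$-derivative bounded uniformly in $x$, and}
\begin{equation}
\label{eq:phase}
\int_x^y[m(s,k)-m(s,1)]\,ds=\frac{2i(k-1)r}{v_F}+O\big(|k-1|+r|k-1|^2\big).
\end{equation}
For non-real $k$, $m$ is analytic in $k$ and quasi-periodic in $x$. By symmetry,
only $k=1$ needs attention. Put $\epsilon=k^2-1$ and insert
$\sum_j\mu_j(x)\epsilon^j$, with $\mu_0=\psi_F'/\psi_F$, into the Riccati equation
$m'+m^2=V-k^2$. This gives
\begin{equation}
(\psi_F^2\mu_1)'=-\psi_F^2,\qquad
(\psi_F^2\mu_j)'=-\psi_F^2\sum_{0<i<j}\mu_i\mu_{j-i}\quad(j\ge2).
\end{equation}
Since $v_F>0$, $|\psi_F|$ is bounded below. The divisors in these equations are
$2k_F+Q$, so each has a smooth quasi-periodic solution $\mu_j$. Averaging the
identity $(|\psi_F|^2\mu_1)'=-|\psi_F|^2-iv_F\mu_1$ gives
$\langle\mu_1\rangle=i/v_F$. The frequencies being Diophantine,
$\int_x^y\mu_1=ir/v_F+O(1)$.

The sum $m_J$ of the terms with $j\le J$ solves the Riccati equation up to an
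error $e=O(\epsilon^{J+1})$. For small $\epsilon$ in the sector
$\Im\epsilon\ge|\epsilon|/2$, and $s>x$, we have
$|\exp2\int_x^sm_J|\le Ce^{-c|\epsilon|(s-x)}$. Hence, for $J\ge2$, the equation
\begin{equation}
f(x)=\int_x^\infty e^{2\int_x^sm_J}\,[f(s)^2+e(s)]\,ds
\end{equation}
has a solution $f=O(\epsilon^J)$ by the contraction principle. Then $m_J+f$ solves
the Riccati equation and belongs to a decaying wave, so it equals $m$. In the
opposite sector the same argument applies with the integral taken from $-\infty$.
Thus $m$ has the same asymptotic series in both sectors, uniformly in $x$. By
Cauchy's estimates the series can be differentiated along the circle, and (i)
follows.

Since $H\ge0$, there is a positive solution of $H\phi=0$. Its logarithmic
derivative $\beta=\phi'/\phi$ is bounded, being a global solution of a Riccati
equation with bounded coefficients. Writing $\check f(k)=f(-k)$, we define
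\begin{equation}
\kappa=\frac{m-\beta}{ik},\qquad b=\frac{1-\kappa}{1+\kappa},\qquad
d=1-b\check b .
\end{equation}
The function $b_x(k)=b(x,k)$ is a local reflection coefficient.

\emph{(ii) On the circle, $\Re\kappa\ge c$ and $|b|\le\theta$ for some $\theta<1$.
On its upper half, $|\psi(y,k)/\psi(x,k)|\le Ce^{-r\Im k}$.}

Indeed, differentiation shows that $I=|\psi|^2\Re\kappa$ obeys
$I'=-\Im k\,(1+|\kappa|^2)|\psi|^2$. Integrating from the end where $\psi$ decays,
and using the boundedness of $m$, we get $\Re\kappa\ge c|\Im k|$. Near $k=\pm1$ we
use instead (i) and $\Re\kappa(x,\pm1)=v_F/(2|\psi_F|^2)$. The last claim follows
from $I'\le-2I\Im k$.

\section{Fermions in a bichromatic lattice}
\label{sec:fermions}

The fermionic RSPDM is $\rho_F=(i/\pi)\int G_{k^2}(x,y)\,k\,dk$, taken along the
upper half circle from $1$ to $-1$. By (ii) the integral is dominated by its end
points, where Eqs.~\eqref{eq:green} and \eqref{eq:phase} give
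\begin{equation}
\rho_F(x,y)=\frac{\Im[\bar\psi_F(x)\psi_F(y)]}{\pi r}+O(r^{-2}).
\end{equation}
The remainder is integrable at large $r$. The MD per unit length is therefore a
continuous function plus
\begin{equation}
\label{eq:nF}
\frac1{4\pi}\sum_Q|u_Q|^2\,[\sgn(k+k_F+Q)-\sgn(k-k_F-Q)] .
\end{equation}
Thus the edges seen in Ref.~\cite{Settino} become true jumps. Their heights are set
by the Bloch wave at the Fermi level alone. The bosonic peaks obey a different
rule, as we now show.

\section{Tonks-Girardeau gas in a bichromatic lattice}
\label{sec:bosons}

Our first result is the following. \emph{Under the assumption of
Sec.~\ref{sec:single}, as $|x-y|\to\infty$ and uniformly in $x$,}
\begin{equation}
\label{eq:main}
\rho_B(x,y)=C_0\sqrt{v_F}\;\frac{a(x)a(y)}{\sqrt{|x-y|}}\,[1+o(1)] .
\end{equation}
\emph{The function $a$ is continuous, quasi-periodic and bounded below by a
positive constant. It is given by}
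\begin{equation}
\label{eq:fred}
a(x)^2=\det(1+\mathcal K_x),\qquad
\mathcal K_x(p,q)=\frac{2ip}{m(x,p)-m(x,-p)}
\left[1+i\,\frac{m(x,p)-m(x,-q)}{p+q}\right],
\end{equation}
\emph{where the smooth kernel $\mathcal K_x$ acts on the circle $|k|=\sqrt{E_F}$
with the uniform measure of total mass one.}

Our second result evaluates this determinant for commensurate periods. Let
$E_0<E_1<\dots<E_{2g}$ be the bottom of the spectrum and the edges of the $g$ open
gaps below $E_F$. Let $\varphi_j$ be the real Bloch wave at $E_j$, with
$\langle\varphi_j^2\rangle=1$. Let $m_j^*$ be the modulus of the effective mass
there, in units of the bare mass, and let $W$ denote the Wronskian. \emph{Then}
\begin{equation}
\label{eq:wronsk}
a(x)^2=\frac{\sqrt{m_0^*m_1^*\cdots m_{2g}^*}}{\prod_{i<j}(E_j-E_i)}\;
W[\varphi_0,\dots,\varphi_{2g}](x)^2 .
\end{equation}
In particular, for a partly filled lowest band,
\begin{equation}
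\label{eq:lowest}
\rho_B(x,y)\simeq C_0\sqrt{m_0^*v_F}\;
\frac{\varphi_0(x)\varphi_0(y)}{\sqrt{|x-y|}} .
\end{equation}
For a cosine band with unit lattice spacing, $m_0^*v_F=2\sin k_F$, and we recover
the known amplitude $0.294\sqrt{\sin k_F}$ of the tight-binding chain~\cite{GS}.

We first draw the consequences of these formulas, and then prove them. The proof
replaces the Fermi step by a rational function, which reduces
Eq.~\eqref{eq:lenard} to a finite determinant, as for Toeplitz and Wiener-Hopf
operators with rational symbols~\cite{Day,Bottcher}. This determinant splits
exactly into one factor for each end of $[x,y]$ and a coupling between the ends, in
the spirit of Ref.~\cite{BO}. The coupling turns out to be that of the homogeneous
gas.

\subsection{Momentum distribution and natural orbitals}

Consider the atoms in a window $[0,L]$ of the infinite gas, with MD
$n_B(k)=\frac1{2\pi}\int_0^L\!\int_0^Le^{ik(x-y)}\rho_B\,dx\,dy$. By the Schur test,
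the error in Eq.~\eqref{eq:main} is an operator of norm $o(\sqrt L)$ on the window.
Let $a_k=\langle ae^{-ikx}\rangle$, which vanishes unless $k$ is a reciprocal
vector. On $s\in[0,1]$, the functions $a(Ls)e^{-ikLs}$ and $a(Ls)^2$ tend weakly to
$a_k$ and $\langle a^2\rangle$. The operator $\Lambda$ with kernel $|s-s'|^{-1/2}$
on $[0,1]$ is positive and compact, and this kernel integrates to $8/3$. In
particular $\Lambda^{1/2}a(Ls)^2\Lambda^{1/2}\to\langle a^2\rangle\Lambda$ in norm.
It follows that
\begin{equation}
\label{eq:peaks}
\lim_{L\to\infty}\frac{n_B(k)}{L^{3/2}}=\frac{4C_0}{3\pi}\sqrt{v_F}\,|a_k|^2,
\qquad
\lim_{L\to\infty}\frac{N_j}{\sqrt L}=C_0\sqrt{v_F}\,\Lambda_j\sum_Q|a_Q|^2 .
\end{equation}
Here $N_j$ is the $j$-th largest occupation of a natural orbital of the window, and
$\Lambda_j$ is the $j$-th eigenvalue of $\Lambda$. The total weight of the peaks and
the largest occupation thus measure the same number, $\sqrt{v_F}\langle a^2\rangle$.

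By Eq.~\eqref{eq:wronsk}, $a(x)$ does not change while $E_F$ moves through a band
of a commensurate lattice. The limiting ratios $n_B(Q)/n_B(0)$ are therefore
piecewise constant in the filling, and can change only when $E_F$ crosses a gap. In
the lowest band they equal those of non-interacting bosons condensed in
$\varphi_0$, however close the band is to being full.

A weak commensurate lattice $V=\sum_QV_Qe^{iQx}$ shows the effect of crossing a gap.
To first order $m=ik-i\sum_QV_Qe^{iQx}/(Q+2k)$, so that
$\mathcal K_x(p,p)=-2\sum_QV_Qe^{iQx}/(Q^2-4p^2)$. Averaging over $|p|=k_F$ gives
\begin{equation}
a(x)=1-\sum_{|Q|>2k_F}\frac{V_Q}{Q^2}\,e^{iQx}+O(V^2),
\end{equation}
where $k_F=\sqrt{E_F}$ is fixed. For the potential \eqref{eq:pot}, the peak at
$2k_i$ has relative weight $(V_i/16k_i^2)^2$ to leading order if $k_F<k_i$. If
$k_F>k_i$, its relative weight is only $O(V^4)$.

\subsection{Smoothing the Fermi step}
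\label{sec:smooth}

Let $F_n=(1+H^n)^{-1}$, with $n$ a large integer. The proof of (i) shows that
$G_{1+i\epsilon}(s,s)$ is bounded for small $\epsilon>0$. Hence the local spectral
measure $\sigma_s$ gives weight at most $C\epsilon$ to $[1-\epsilon,1+\epsilon]$.
Also $\int d\sigma_s/(1+E)=G_{-1}(s,s)\le C$. The kernels of $F_n-F$ and $|F_n-F|$
are therefore bounded by $\sup_s\int\min(E^n,E^{-n})\,d\sigma_s\le C/n$.

A contraction $B$ has $\|\adj B\|\le1$. Integrating along a segment, we get
$|\det B-\det B'|\le\|B-B'\|_1$ for any two contractions, where $\|\cdot\|_1$ is the
trace norm. The same bound holds for $\|\adj B-\adj B'\|$. Indeed, for unit vectors
$f,h$, the number $\langle f,\adj B\,h\rangle$ is the determinant of the contraction
$(1-hh^\dagger)B(1-ff^\dagger)+hf^\dagger$. Equation~\eqref{eq:lenard} now gives
\begin{equation}
\label{eq:smooth}
|\rho_B(x,y)-\rho[F_n](x,y)|\le Cr/n,\qquad r\ge1 .
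\end{equation}

From now on $B$ refers to $F_n$. Let $z$ run over the roots of $z^n=-1$ and $w$ over
those of $w^n=1$. Partial fractions give $F_n=-\sum_z(z/n)G_z$. Consider
$f=\sum_w(w/n)f_w$, where $Hf_w=wf_w$. Let $X,X_1,Y,Y_1$ be the polynomials of degree
less than $n$ whose values at each $w$ are $f_w(x),f_w'(x),f_w(y),f_w'(y)$. Green's
identity reads
\begin{equation}
(w-z)\int_x^yG_z(s,s')f_w(s')\,ds'
=f_w(s)+G_z(s,x)[f_w'-m_-f_w](x)-G_z(s,y)[f_w'-m_+f_w](y).
\end{equation}
In $Bf$ the terms $f_w(s)$ cancel, because $1-2/(1+E^n)$ vanishes at $E=w$. With
Lagrange's formula $X(z)=\sum_w2wX(w)/[n(w-z)]$, what remains is
\begin{equation}
\label{eq:Bf}
Bf(s)=\sum_z\frac zn\Big\{G_z(s,x)[X_1-m_-(x)X](z)-G_z(s,y)[Y_1-m_+(y)Y](z)\Big\}.
\end{equation}
We are led to the $4n$ linear forms
\begin{equation}
\label{eq:forms}
[X_1-m_-(x)X](z),\qquad [Y_1-m_+(y)Y](z),\qquad
\binom{Y(w)}{Y_1(w)}-T_w\binom{X(w)}{X_1(w)},
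\end{equation}
where $T_w$ is the transfer matrix from $x$ to $y$. Let $\mathcal D_0$ be their
determinant with respect to the $4n$ coefficients of the polynomials. Below, $c_n$
denotes nonzero factors that depend only on $n$.

By Eq.~\eqref{eq:green}, $B$ is the sum of $B_0$, the identity plus a trace class
Volterra operator, and an operator with range in the span of the $n$ functions
$e_z(s)=\psi(s,-k)/\psi(x,-k)$, $k^2=z$, $\Im k>0$. Since $\det B_0=1$, $\det B$ is
the determinant of $BB_0^{-1}$ on this span. If the first forms in \eqref{eq:forms}
vanish, then
\begin{equation}
B_0f=-\sum_z\frac znX(z)\,e_z,\qquad
Bf=-\sum_z\frac znG_z(x,y)[Y_1-m_+(y)Y](z)\,e_z .
\end{equation}
Eliminating $X_1,Y,Y_1$ from \eqref{eq:forms}, we conclude that
$\det B=c_n\mathcal D_0\prod_zG_z(x,y)$.

By Eq.~\eqref{eq:Bf}, $Bf=F_n(\cdot,x)$ holds if the first forms equal $-1$ and the
others vanish. Moreover, $f(y)$ is the coefficient of degree $n-1$ of $Y$. Cramer's
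rule replaces the column of this coefficient by the right-hand side. The new column
is the one generated by a term $(z^n-1)/2$ in $X_1$. Therefore
\begin{equation}
\label{eq:finite}
\rho[F_n](x,y)=c_n\,\mathcal D\prod_zG_z(x,y),
\end{equation}
where $\mathcal D$ is the determinant of the same forms \eqref{eq:forms} on
polynomials $X,X_1,Y,Y_1$ of degrees at most $n-1$, $n$, $n-2$, $n-1$. The zeros of
$\det B$ in $y$ are isolated, by analyticity, so Eq.~\eqref{eq:finite} holds there
by continuity.

\subsection{Separating the two ends}
\label{sec:ends}

We combine the polynomials into
\begin{equation}
\Xi(k)=X_1(k^2)-[\beta(x)+ik]X(k^2),\qquad
\Phi(k)=Y_1(k^2)-[\beta(y)+ik]Y(k^2).
\end{equation}
These are arbitrary polynomials of degrees at most $2n$ and $2n-2$, and the Jacobian
is constant. At a point $s$ we define
\begin{equation}
\label{eq:ell}
\ell_s(k)\Phi=\frac{\Phi(k)+b\,\Phi(-k)}{\sqrt d}
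=\chi\,(\Phi_e+\kappa\Phi_o),\qquad
\chi=\frac{1+b}{\sqrt d},\qquad \eta(s,k)=\frac{\psi(s,k)}{\chi},
\end{equation}
where $\Phi_e$ and $\Phi_o$ are the even and odd parts of $\Phi$. Then
$\eta\,\ell_y\Phi=\psi Y_1-\psi'Y$, and similarly at $x$. The Wronskian of
$\psi(s,-k)$ and $\psi(s,k)$ equals $2ik\,\eta(s,k)\eta(s,-k)$ and does not depend on
$s$. Hence
\begin{equation}
t(k)=\eta(y,k)/\eta(x,k)\quad\text{obeys}\quad
t(k)t(-k)=1,\quad \overline{t(k)}=t(-\bar k).
\end{equation}

Introduce the $2n-1$ nodes
\begin{equation}
q_l=(-1)^le^{i\pi l/2n},\qquad l=1,\dots,2n-1 .
\end{equation}
Their squares are the $z$ (odd $l$) and the $w\ne1$ (even $l$). Let $S$ be the set of
nodes with even $l$, all in the upper half plane, and let $\bar S=S\cup\{1,-1\}$. We
take the Wronskians of the last forms in \eqref{eq:forms} with $\psi(y,\pm k)$,
$k^2=w$. After normalization, the forms become
\begin{equation}
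\label{eq:newforms}
\begin{aligned}
&\ell_x(q_l)\Xi\quad(l\text{ odd}),&&\ell_x(p)\Xi-t(p)\,\ell_y(p)\Phi\quad(p\in\bar S),\\
&\ell_y(-q_l)\Phi\quad(l\text{ odd}),&&\ell_y(-q)\Phi-t(q)\,\ell_x(-q)\Xi\quad(q\in S).
\end{aligned}
\end{equation}
Up to constants, the normalization produces a factor $1/t(q_l)$ for each node and no
factor for $w=1$. For odd $l$ this includes the factor
$G_z(x,y)=i\psi(x,-k)\psi(y,k)/[2k\,\eta(x,k)\eta(x,-k)]$ of Eq.~\eqref{eq:finite}.

A polynomial of degree at most $2n-2$ is determined by its values at the nodes. Let
$R$ be the matrix of $\Phi(k)\mapsto\Phi(-k)$ on these values. Treating functions of
$k$ as diagonal matrices, we set
\begin{equation}
A_n[b]=\det(1+bR)\prod_ld(q_l)^{-1/2}.
\end{equation}
We show below that $R$ is unitary in a weighted norm, so that $A_n[b]\ne0$. Without
the terms containing $t$, the second line of \eqref{eq:newforms} has determinant
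$c_nA_n[\check b_y]$. The first line has determinant $c_nA_n[b_x]$. To see this, note
that the map from $\Xi(\pm1)$ to $\ell_x(\pm1)\Xi$ has determinant one, and that a
polynomial vanishing at $\pm1$ is $k^2-1$ times one of degree at most $2n-2$.

To restore the terms containing $t$, let $\Phi_q$, for $q\in S$, be the polynomial of
degree at most $2n-2$ with $\ell(q_l)\Phi_q=\delta_{q_l,q}$. Define
\begin{equation}
Z[b]_{pq}=\ell(-p)\Phi_q,\qquad p\in\bar S .
\end{equation}
When the forms with odd $l$ vanish, we have
\begin{equation}
\label{eq:dual}
\ell_y(p)\Phi=\sum_{q\in S}Z[\check b_y]_{pq}\,\ell_y(-q)\Phi,\qquad
\ell_x(-q)\Xi=\sum_{p\in\bar S}\frac pq\,Z[b_x]_{pq}\,\ell_x(p)\Xi .
\end{equation}
The first relation is the definition of $Z$, applied to $\check\Phi$. For the second,
note that
\begin{equation}
\ell(k)\Xi\;\ell(-k)\Phi_q-\ell(-k)\Xi\;\ell(k)\Phi_q
=\Xi(k)\Phi_q(-k)-\Xi(-k)\Phi_q(k)=kU(k^2),
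\end{equation}
with $\deg U\le2n-2$. The sum of $EU(E)$ over $E^{2n}=1$ is thus zero. Since $U$
vanishes at every $z$, we get $\sum_wwU(w)=0$, which is the second relation.

Taking the Schur complement, we arrive at the exact factorization
\begin{equation}
\label{eq:factor}
\rho[F_n](x,y)=c_n\,A_n[b_x]\,A_n[\check b_y]\,
\det\begin{pmatrix}1&-M\\-\tilde M^{T}&1\end{pmatrix}\prod_lt(q_l)^{-1},
\end{equation}
where
\begin{equation}
M_{pq}=|t(p)t(q)|^{1/2}Z[\check b_y]_{pq},\qquad
\tilde M_{pq}=\frac{t(p)t(q)}{|t(p)t(q)|^{1/2}}\,\frac pq\,Z[b_x]_{pq}.
\end{equation}

\subsection{Properties of the reflection matrix}

The matrix $R$ does not depend on the potential. With $\Pi(k)=\prod_l(k-q_l)$,
Lagrange's formula gives
\begin{equation}
\label{eq:R}
R_{pq}=\prod_{q_l\ne q}\frac{-p-q_l}{q-q_l}=-\frac{\Pi(-p)}{(p+q)\Pi'(q)} .
\end{equation}
We use the same formula for the extra rows $p=\pm1$. We write $\nu_q=R_{qq}$, and we
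introduce the weights $\omega_q=|\Im q|$ at the nodes and $\omega_{\pm1}=1/n$.

\emph{(a) $R$ is unitary and self-adjoint for the weights $\omega_q$.} Summing two
geometric series gives $\sum_l\omega_{q_l}q_l^{\,j}=0$ for odd $j$ with
$|j|\le2n-3$. Even and odd polynomials are thus orthogonal, and $P=(1-R)/2$ is the
orthogonal projector on the odd ones.

\emph{(b) For a smooth odd function $f$ on the circle,
$|\sum_lf(q_l)|\le C\|f\|_{C^2}/n$.} Put $f_l=f(e^{i\pi l/2n})$. Since
$f_0+f_{2n}=0$, the sum equals $\frac12\sum_{l\,\rm odd}(f_{l-1}-2f_l+f_{l+1})$.

\emph{(c) The entries obey}
\begin{equation}
\label{eq:Rbound}
|\nu_q|\le\frac1n,\qquad
|R_{pq}|\le\frac{2}{n|p+q|}\sqrt{\frac{\omega_q}{\omega_p}} .
\end{equation}
Let $\gamma_j=\ln\tan(\pi j/4n)=-\gamma_{2n-j}$. In Eq.~\eqref{eq:R} with $p=q=q_l$,
the node $q_{l\pm j}$ contributes $(-1)^{j+1}\gamma_j$ to $\ln|\nu_{q_l}|$. Hence
$\ln|\nu_{q_l}|=\gamma_1+\sum_{j=1}^{l-1}(-1)^j(\gamma_{j+1}-\gamma_j)$. For $l\le n$
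the increments are positive and decreasing, so $|\nu_{q_l}|\le e^{\gamma_1}\le1/n$.
The symmetry $l\to2n-l$ covers $l>n$.

Next, $\Pi(k)\Pi(-k)=-(k^{4n}-1)/(k^2-1)$ gives $|\Pi'(q)\Pi(-q)|=2n/\omega_q$.
Therefore $\omega_q|\Pi(-q)|^2=4n|\nu_q|\le4$. The same identity and the symmetry
$k\to-\bar k$ of the nodes give $\omega_{\pm1}|\Pi(\mp1)|^2=2$. Inserting these in
Eq.~\eqref{eq:R} proves the second bound.

\emph{(d) The weights $\nu_q$ converge weakly to the uniform measure on the circle.}
Partial fractions, evaluated at $k=0$, give $\sum_q\nu_q=1$, and then
\begin{equation}
\label{eq:cauchy}
\frac{\Pi(-k)}{\Pi(k)}=\sum_q\nu_q\,\frac{q+k}{q-k}.
\end{equation}
The expansions of the logarithm of the left side at $0$ and $\infty$ contain only
odd power sums of the nodes, which tend to zero by (b). So every moment
$\sum_q\nu_qq^j$ with $j\ne0$ tends to zero, while $\sum_q|\nu_q|\le2$.

\emph{(e) Algebraic relations.} After conjugation by a diagonal matrix, $R$ has entries
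$2p\nu_q/(p+q)$, and $R'=k^{-1}Rk$ has entries $2q\nu_q/(p+q)$. Thus $R+R'=2\Omega$,
where $\Omega_{pq}=\nu_q$ is a projector of rank one. From $R^2=R'^2=1$ we get
$R\Omega+\Omega R=2\Omega$, and therefore
\begin{equation}
\label{eq:alg}
Rk+kR=2k\Omega,\qquad R\Omega=\Omega R=\Omega,\qquad RR'=2\Omega-1 .
\end{equation}

\subsection{The contribution of one end}
\label{sec:one}

We now show that $A_n[b_x]$ and $A_n[\check b_x]$ both tend to $a(x)$. By (a) and (ii),
\begin{equation}
\ln A_n[b]=\sum_{j\ge1}\frac{(-1)^{j+1}}{j}\,\tau_j,
\end{equation}
where $\tau_j=\Tr(bR)^j$ for odd $j$, and $\tau_j=\Tr[(bR)^j-(b\check b)^{j/2}]$ for
even $j$. The matrix $Rk+kR$ has rank one and norm at most $2$, so
$\|Rk^\alpha-(-k)^\alpha R\|_1\le2|\alpha|$ for integer $\alpha$. The Fourier series
$b=\sum_\alpha\hat b_\alpha k^\alpha$ and (i) then give $\|Rb-\check bR\|_1\le C$.
Cancelling the factors $R$ in pairs, and using $|\Tr fR|\le2\sup|f|$, we find
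$|\tau_j|\le Cj\theta^{j-1}$. We may thus take the limit term by term.

By the same argument, the coefficient of $\hat b_{\alpha_1}\cdots\hat b_{\alpha_j}$ in
$\tau_j$ is bounded by $2+2\sum_i|\alpha_i|$. Equation~\eqref{eq:alg} reduces it to a
polynomial in the moments of $\nu$ that does not depend on $n$. In each monomial the
orders of the moments add up to $\sum_i\alpha_i$. By (d) this coefficient converges,
and its limit is zero unless $\sum_i\alpha_i=0$. The surviving terms are invariant
under $b\to\check b$.

By dominated convergence, $\ln A_n[b_x]$ and $\ln A_n[\check b_x]$ tend to the same
bounded limit $\ln a(x)$, uniformly in $x$. The limit is real, because
$k\to-\bar k$ permutes the nodes and conjugates both $b$ and $R$.

To identify it, we use (e):
\begin{equation}
[(1+bR)(1+R'\check b)]_{pq}=d(p)\,\delta_{pq}
+2\nu_q\left[\frac{p\,b(p)+q\,b(-q)}{p+q}+b(p)b(-q)\right].
\end{equation}
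Inserting $b=(1-\kappa)/(1+\kappa)$, the last term becomes
$d(p)\,\mathcal K_x(p,q)\,\nu_q\,[1+\kappa(-p)]/[1+\kappa(-q)]$. Hence
\begin{equation}
\label{eq:nystrom}
A_n[b_x]\,A_n[\check b_x]=\det\big[\delta_{pq}+\mathcal K_x(p,q)\,\nu_q\big].
\end{equation}
The kernel is continuous by (i) and (ii). By (d) and Hadamard's inequality, the
Fredholm series of the right side converges to that of $\det(1+\mathcal K_x)$. This
proves Eq.~\eqref{eq:fred}. The kernel is continuous and quasi-periodic in $x$,
uniformly in $p$ and $q$, and therefore so is $a$.

\subsection{The coupling between the ends}
\label{sec:coupling}

We now choose
\begin{equation}
n=\lceil(r/v_F)^{8/5}\rceil,\qquad \delta=n^{-5/8}\ln^2n .
\end{equation}
The error in Eq.~\eqref{eq:smooth} is then $O(r^{-3/5})$. The function $\ln t$ is
smooth and odd, with derivatives $O(r)$. By (b), the last product in
Eq.~\eqref{eq:factor} is $1+O(r/n)$.

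We call a point $p\in\bar S$ \emph{low} if $\Im p\le\delta$. There are $O(n\delta)$ low
points, each close to $1$ or to $-1$. At all other points
$|t|\le Ce^{-c\ln^2n}$, by (ii). At a low point near $\pm1$, Eq.~\eqref{eq:phase} gives
\begin{equation}
\label{eq:tlow}
t(p)=t(\pm1)\,e^{-2r\Im p/v_F}\,[1+O(\delta\ln^2n)],\qquad
|t(\pm1)|=t(1)t(-1)=1 .
\end{equation}

To estimate $Z$, we write $\kappa(\pm1)=\kappa_1\pm i\kappa_2$ and define
$\varepsilon(k)$ by
\begin{equation}
\kappa=\kappa_1(1+\varepsilon)+i\kappa_2/k .
\end{equation}
Then $\varepsilon(\pm1)=0$ and $|\varepsilon|\le C|\Im k|$. The substitution
$\Psi=\Phi_e+i\kappa_2\Phi_o/k+\kappa_1\Phi_o$ is invertible on polynomials of degree at
most $2n-2$, and it turns Eq.~\eqref{eq:ell} into
$\ell\Phi=\chi(\Psi+\varepsilon\Psi_o)$. Since $Pk^{-1}P=0$, we have
$P(1+\varepsilon)P=P\kappa P/\kappa_1$. By (ii), this operator has an inverse $\Gamma$
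on the range of $P$ with $\|\Gamma\|\le C$. We extend $\Gamma$ by zero. Then
$(1+\varepsilon P)^{-1}=1-\varepsilon\Gamma$ and $P(1-\varepsilon\Gamma)=\Gamma$, so that
\begin{equation}
\label{eq:Z}
Z_{pq}=\frac{\chi(-p)}{\chi(q)}
\big[R_{pq}-(R\varepsilon\Gamma)_{pq}-\varepsilon(-p)\Gamma_{pq}\big].
\end{equation}
The last term is absent for $p=\pm1$. In particular, every entry obeys
$|Z_{pq}|\le C\sqrt{\omega_q/\omega_p}\le C\sqrt n$.

For low $p$ we have
\begin{equation}
\label{eq:rowsum}
\sum_l\frac{|\varepsilon(q_l)|}{n^2|p+q_l|^2}
\le C\sum_l\frac{\delta+|p+q_l|}{n^2|p+q_l|^2}
\le C\Big(\delta+\frac{\ln n}{n}\Big)\le C\delta ,
\end{equation}
because $-p$ and the nodes are distinct $4n$-th roots of unity. Now write
$R\varepsilon\Gamma=R\varepsilon P-R\varepsilon\Gamma\varepsilon P$ and apply the
Cauchy-Schwarz inequality, with Eqs.~\eqref{eq:Rbound} and \eqref{eq:rowsum} for row $p$
of $R$ and column $q$ of $P$. For low $p$ and $q$, the last two terms of
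Eq.~\eqref{eq:Z} are then $O(\delta\sqrt{\omega_q/\omega_p})$. If $p$ and $q$ are near the
same end of the half circle, so is $R_{pq}$. If they are near opposite ends, both
$\chi(-p)/\chi(q)$ and $-p/q$ equal $1+O(\delta)$.

We therefore define
\begin{equation}
M^0_{pq}=e^{-r(\Im p+\Im q)/v_F}\,\frac pq\,R_{pq}
\end{equation}
for low $p,q$ near opposite ends, and $M^0_{pq}=0$ otherwise. By Eq.~\eqref{eq:tlow}, the
entries of $M+M^0$ and $\tilde M-M^0$ between low points are at most
$C\delta\ln^2n\,\sqrt{\omega_q/\omega_p}$. All other entries are smaller than any power
of $1/n$. Over the low points, $\sum\omega_q\le Cn\delta^2$ and
$\sum1/\omega_p\le Cn\ln n$. The trace norm is at most the Hilbert-Schmidt norm times the
square root of the rank, and so
\begin{equation}
\label{eq:trace}
\|M+M^0\|_1+\|\tilde M-M^0\|_1\le Cn^{3/2}\delta^{5/2}\ln^{5/2}n
=Cn^{-1/16}\ln^{15/2}n\to0 .
\end{equation}

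The matrix $M^0$ is real. Indeed, complex conjugation multiplies each of the $2n-2$
factors in Eq.~\eqref{eq:R} by $-q/p$, and $p^{2n}=q^{2n}=1$ on $\bar S$. When $M$ and
$\tilde M$ are replaced by $-M^0$ and $M^0$, the block matrix in Eq.~\eqref{eq:factor}
becomes the identity plus a real antisymmetric matrix. Its inverse has norm at most one.
Hence Eq.~\eqref{eq:trace} controls the \emph{relative} error of the determinant:
\begin{equation}
\label{eq:compare}
\rho[F_n](x,y)=a(x)a(y)\;c_n\det(1+M^{0T}M^0)\,[1+o(1)] .
\end{equation}

The factor $c_n\det(1+M^{0T}M^0)$ depends only on $r/v_F$. We can thus determine it by
applying Eq.~\eqref{eq:compare} to the homogeneous gas, which has $a=1$ and Fermi velocity
$2$, at the distance $2r/v_F$. By Eqs.~\eqref{eq:free} and \eqref{eq:smooth}, it equals
$C_0\sqrt{v_F/r}\,[1+o(1)]$. A second use of Eq.~\eqref{eq:smooth} completes the proof of
Eq.~\eqref{eq:main}.

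\subsection{Commensurate lattices}
\label{sec:comm}

It remains to prove Eq.~\eqref{eq:wronsk}. We do so by computing a determinant of block
Toeplitz type~\cite{Widom76} in two ways. By Eq.~\eqref{eq:main}, $a$ does not depend on
the zero of energy, so we may take $E_0>0$. In this subsection $z=k^2$ is a free variable.
We fix $x$ and set
\begin{equation}
\Delta(z)=\prod_{j=0}^{2g}(z-E_j),\qquad h(z)=\prod_{j=0}^{2g}(1-E_j/z)^{1/2},\qquad
\zeta(k)=k^{2g+1}h(k^2),
\end{equation}
so that $\zeta^2=\Delta$.

By Floquet theory~\cite{MW}, $m$ is analytic in an annulus around $|k|=1$. Let
$\mathsf Y(z)$ be the $2\times2$ matrix with eigenvectors $\mathbf e(\pm k)=(1,m(\pm k))^T$
and eigenvalues $\pm\zeta(k)$. In terms of the transfer matrix $T$ over one period,
$\mathsf Y=\zeta\,(T-T^{-1})/\sqrt{(\Tr T)^2-4}$. The zeros of $(\Tr T)^2-4$ in $|z|\le1$
are the $E_j$, which are simple, and the closed gaps, which are double and have $T=\pm1$.
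Hence $\mathsf Y$ is analytic in a disc $|z|\le\varrho$ with $\varrho>1$.

Let $\mathbf p_i(z)$ run over the $2n+1$ row vectors $(z^\alpha,0)$, $0\le\alpha\le n$, and
$(0,z^\alpha)$, $0\le\alpha<n$. Define
\begin{equation}
\label{eq:H}
\mathsf H_{ij}(\xi)=\oint_{|z|=\varrho}\frac{dz}{2\pi i}\;
\mathbf p_i\,(z^{n-g}\mathsf Y-\xi)^{-1}\mathsf J\,\mathbf p_j^T,\qquad
\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
For large $n$ this matrix is analytic in $|\xi|\le1$.

Take first $|\xi|=1$. The integrand has $2n+1$ simple poles $z=q^2$, which approach the
unit circle, with $q^{2n+1}h(q^2)=\xi$. Their residues give
\begin{equation}
\label{eq:res}
\mathsf H_{ij}=\sum_q\lambda_q\,
\frac{[\mathbf p_i\mathbf e(q)]\,[\mathbf p_j\mathbf e(-q)]}{m(q)-m(-q)},
\end{equation}
with nonzero $\lambda_q$ independent of $m$. Let $\mathsf H^0$ be the same sum with $m=ik$.
The matrix $[\mathbf p_i\mathbf e(q)]$ represents the map
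$\Phi\mapsto\Phi_e+\kappa\Phi_o$, so its determinant is $\det(1+bR)/\prod(1+b)$ times its
value for $m=ik$. Here $R$ is built on the new nodes $q$. Relations (e) and
Eq.~\eqref{eq:nystrom} are algebraic, and hold for any odd number of nodes with distinct
nonzero squares. Therefore
\begin{equation}
\label{eq:ratio}
\det\mathsf H/\det\mathsf H^0=\det[\delta_{pq}+\mathcal K_x(p,q)\nu_q].
\end{equation}

Let $f$ be odd and analytic near the circle. By the argument principle, $\sum_qf(q)$ equals
$\frac1{2\pi i}\oint f\,d\ln[k^{2n+1}h(k^2)]=0$, up to exponentially small terms. So
$\Pi(-k)/\Pi(k)$ tends to $1$ on a slightly smaller circle and to $-1$ on a slightly larger
one. By Eq.~\eqref{eq:cauchy}, sums with weights $\nu_q$ are integrals over these two circles
with bounded densities, and they tend to uniform averages. The right side of
Eq.~\eqref{eq:ratio} thus tends to $a(x)^2$, uniformly in $\xi$.

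The matrix $\mathsf H^0$ is the difference of the integrals \eqref{eq:H} over $|z|=\varrho$
and $|z|=1/\varrho$, with $\varrho$ close to one and $\mathsf Y$ built from $m=ik$. On the
inner circle the resolvent is $-1/\xi+O(\varrho^{-n})$. On the outer one it is
$z^{g-n}\mathsf Y^{-1}+\xi z^{2g-2n}/\Delta+O(\varrho^{-3n})$. The two scalar terms integrate
to zero, because $\mathbf p_i\mathsf J\mathbf p_j^T$ is a polynomial of degree less than $2n$.
The errors contribute $O(\varrho^{-n})$. In the remaining term,
$z^{g-n}\mathsf Y^{-1}\mathsf J=-iz^{-n-1}h^{-1}\operatorname{diag}(1,z)$. After reordering
columns, this gives two triangular Toeplitz blocks with diagonal $-i$ and uniformly bounded
inverses. So $\det\mathsf H^0$ is $1+o(1)$ times a phase independent of $\xi$. Averaging
$\det\mathsf H(\xi)$ over $|\xi|=1$, we conclude that
\begin{equation}
\label{eq:H0}
|\det\mathsf H(0)|\to a(x)^2 .
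\end{equation}

Finally we compute $\mathsf H(0)$ from its poles at $0$ and at the $E_j$. The matrix
\begin{equation}
\mathsf Y^{-1}\mathsf J=
\frac{\mathbf e(k)\mathbf e(-k)^T+\mathbf e(-k)\mathbf e(k)^T}{\zeta(k)\,[m(k)-m(-k)]}
\end{equation}
has first entry $-2G_z(x,x)/\zeta$. Near a band edge,
$2|G_z(x,x)|\simeq\varphi_j(x)^2\sqrt{m_j^*/|z-E_j|}$. Its residue at $E_j$ is therefore
$s_j\boldsymbol\varphi_j\boldsymbol\varphi_j^T$, where
$\boldsymbol\varphi_j=(\varphi_j,\varphi_j')^T$ and $|s_j|=\sqrt{m_j^*/|\Delta'(E_j)|}$.

It follows that $\mathsf H(0)=\mathsf E^T\mathsf D\mathsf E$. Here $\mathsf E$ maps $\mathbf p$
to its first $n-g$ Taylor coefficients and to the $2g+1$ numbers
$\mathbf p(E_j)\boldsymbol\varphi_j$. The Schr\"odinger equation turns the rows
$\varphi_j,\varphi_j',E_j\varphi_j,E_j\varphi_j',\dots$ into those of the Wronskian by
triangular operations~\cite{Crum}, so $|\det\mathsf E|=|W|\prod_jE_j^{n-g}$. The matrix
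$\mathsf D$ consists of the diagonal entries $s_jE_j^{g-n}$ and of a block anti-triangular
part, with $n-g$ blocks $\mathsf Y(0)^{-1}\mathsf J$ on the anti-diagonal. Each block has
determinant $\pm\prod_jE_j^{-1}$. The powers of $E_j$ cancel, and for every large $n$
\begin{equation}
|\det\mathsf H(0)|=W^2\prod_j|s_j|
=W^2\,\frac{\prod_j\sqrt{m_j^*}}{\prod_{i<j}(E_j-E_i)} .
\end{equation}
Together with Eq.~\eqref{eq:H0}, this proves Eq.~\eqref{eq:wronsk}.

\section{Conclusions}

We have obtained the exact leading behavior of the RSPDM of a TG gas in a continuous
bichromatic lattice of any depth, whenever the Fermi level carries a non-resonant Bloch
wave. The edges, peaks and large occupations found numerically in Ref.~\cite{Settino}
persist in the thermodynamic limit, even when deeper states are localized, and their sizes
are given by Eqs.~\eqref{eq:nF} and \eqref{eq:peaks}. The two gases probe different single
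particle data. The fermionic edges measure the Bloch wave at the Fermi level. The bosonic
peaks measure the function $a(x)$, which in a commensurate lattice is fixed by the band
edges below the Fermi level. The resulting plateaus in the ratios of the peaks, as a
function of the filling, can be looked for in the MD.

Our results do not cover a localized or resonant Fermi level, or the ME itself. How the
weight $\sqrt{v_F}\langle a^2\rangle$ behaves as the ME is approached remains open.
Equation~\eqref{eq:fred} reduces this question to a single particle problem.

\end{document}
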